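\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega_{\rm GW}}
\newcommand{\R}{{\cal R}}
\newcommand{\PP}{{\cal P}}
\newcommand{\dd}{{\rm d}}

\title{Guaranteed response of interferometer pairs\\ to pre-big-bang gravitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The response of two correlated interferometers to pre-big-bang gravitons is bounded from below without the usual assumption that the stringy phase follows a power law. We prove that, if the coupling grows in any manner from $g_s$ to $g_1$, the stringy branch of the spectrum stays above $3/[\lambda(\lambda+2)]$ times the constant-coupling plateau, where $\lambda=(g_1/g_s)^2$. An explicit history reaches $3/[\lambda(\lambda+1)]$ or less. When the growth rate is limited, we determine the lowest possible spectrum to within four per cent. For non-monotonic histories we show that the horizon-crossing estimate is a lower bound on a logarithmic average of the spectrum, and we give a single filter which converts this bound into a signal-to-noise ratio. We thus obtain visibility regions and observational limits which hold for all histories at once. For the VIRGO pair studied by Babusci and Giovannini, a tenfold reduction of either thermal noise guarantees a larger region than the complete removal of the shot noise can.
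\end{abstract}

\section{The problem and the reasons for revisiting it}

An evolving geometry amplifies the quantum fluctuations of its tensor modes, and the resulting gravitons reach us almost undisturbed \cite{gri}. In the pre-big-bang scenario a dilaton-driven phase is followed by a high-curvature stringy phase and then by radiation \cite{gv,bggv}. The largest signals in the band of terrestrial interferometers come from modes which left the horizon during the stringy phase. This is also the epoch whose evolution we do not know how to compute.

Such a background is searched for by correlating two detectors. Let their noises be stationary, Gaussian, independent and much larger than the signal, with one-sided power spectra $S_{1,2}(f)$. Let $\gamma(f)$ be the overlap reduction function and $T$ the observation time. The filter built for a template spectrum $\Theta(f)$ is proportional to $\gamma\Theta/(f^3S_1S_2)$. If the true logarithmic energy spectrum is $\Om$, its signal-to-noise ratio (SNR) is \cite{ar}
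\begin{equation}
\R=\frac{\int w\,\Theta\,\Om\,\dd f}{\left(\int w\,\Theta^2\,\dd f\right)^{1/2}},
\qquad
w(f)=2T\left(\frac{3H_0^2}{10\pi^2}\right)^2\frac{\gamma^2(f)}{f^6S_1(f)S_2(f)} .
\label{snr}
\end{equation}
The integrals run over the operating band $(f_{\rm m},f_{\rm M})$, and the best template is $\Theta=\Om$.\footnote{For this template $\R$ is the quantity called ${\rm SNR}^2$ in Ref.~\cite{bg}. As in that paper, a signal will be called visible if $\R\geq1$. Any other threshold amounts to a rescaling of $w$.}

Babusci and Giovannini \cite{bg} evaluated Eq.~(\ref{snr}) for two coaligned VIRGO detectors. They located the visible models in the plane of the red-shift $z_s$ and of the growth $g_1/g_s$ of the coupling during the stringy phase. They found that this region responds to a reduction of the thermal noise, but hardly at all to a reduction of the shot noise. Their spectra assume that the coupling is a power of the scale factor. Power laws, or a few of them joined together, also underlie the later forecasts \cite{mb,gas,con} and the searches in LIGO--Virgo data \cite{search}. Mandic and Buonanno \cite{mb} pointed out that a more complicated stringy phase would be harder to constrain.

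Three earlier results bear on what happens when the power law is abandoned. Brustein, Gasperini and Veneziano \cite{bgv} argued, at the level of orders of magnitude, that freezing each mode at horizon exit gives a lower estimate of the spectrum. Briaud {\em et al.} \cite{dip} studied the dips produced by non-attractor phases of inflation, and found by a long-wavelength expansion that the power in the dip scales as the inverse square root of the peak. Ageeva and Stepanov \cite{as} used scattering trace identities to bound a logarithmic moment of the graviton number, integrated over all frequencies, in bouncing geometries. To our knowledge, no inequality is available for the signal in the band of a detector.

The purpose of this paper is to supply such inequalities, with explicit and nearly optimal constants. We will treat the evolution of the coupling as an unknown function and ask how small the response can be. A point of the plane $(z_s,g_1/g_s)$ will belong to the {\em guaranteed} visibility region if one filter, chosen in advance, sees every history with those end points.

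The paper is organized as follows. In Section 2 we reduce the spectrum to an ordinary differential problem. In Section 3 we derive three lower bounds and apply them to the LIGO--Virgo--KAGRA limit. Section 4 deals with selective noise reduction. Section 5 summarizes the results and their hypotheses.

\section{The spectrum of a general history}

\subsection{Basic definitions}

Each graviton polarization obeys
\begin{equation}
(\xi^2h')'+k^2\xi^2h=0,
\label{mode}
\end{equation}
where a prime is a derivative with respect to the conformal time $\eta$. The pump field $\xi$ is the string-frame scale factor $a$ divided by the four-dimensional coupling. We take it positive, continuous and piecewise $C^1$. The stringy phase occupies $\eta_s<\eta<\eta_1$, and there we use the variable $\tau=\tau_1+\eta_1-\eta$, which decreases from $\tau_s=z_s\tau_1$ to $\tau_1$. We write
\begin{equation}
\xi=
\begin{cases}
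\xi_s\,[1+(\eta_s-\eta)/(\vartheta\tau_s)]^{1/2}, & \eta<\eta_s,\\[2pt]
\xi_1\,(\tau_1/\tau)\;g_1/g(\tau), & \eta_s<\eta<\eta_1,\\[2pt]
\xi_1\,[1+(\eta-\eta_1)/\tau_1], & \eta>\eta_1 .
\end{cases}
\label{pump}
\end{equation}
The constant $\vartheta>0$ is of order one and depends on the dilaton-driven solution. The middle line involves no assumption, since it only defines $g(\tau)$. We put
\begin{equation}
\beta(\tau)=-\frac{\dd\ln g}{\dd\ln\tau},\qquad
G=\frac{g_1^2}{g^2},\qquad
g_s=g(\tau_s),\qquad \lambda=\frac{g_1^2}{g_s^2}.
\end{equation}

If the Hubble rate $H$ is constant, $g$ is the string coupling. If $\beta$ is constant as well, we recover the minimal model of Ref.~\cite{bg}. Histories with $\beta\geq0$ will be called {\em monotonic}. They include every expanding phase in which the true coupling does not decrease and $H$ grows up to its initial radiation-era value $1/(a_1\tau_1)$. Indeed, in that case $[1/(aH)]'\leq-1$, so that $\xi'/\xi\leq aH\leq1/\tau$.

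Let $f_1$ and $f_s=f_1/z_s$ be the present frequencies of the modes $k=1/\tau_1$ and $k=1/\tau_s$. With $x=k\tau$ we have $x_1=f/f_1$ and $x_s=f/f_s$. If $n_k$ gravitons per mode are produced from the vacuum, then
\begin{equation}
\Om=4\,\Omega_1x_1^4\,n_k ,\qquad \Omega_s\equiv\Omega_1/\lambda .
\end{equation}
An infinitely long phase with $g=g_1$ gives $n_k=1/(4x_1^4)$. Hence $\Omega_1$ is the plateau at constant coupling $g_1$, and $\Omega_s$ is the plateau at constant coupling $g_s$. Any frequency-independent dilution is absorbed in $\Omega_1$. In the examples we use the normalization of Ref.~\cite{bg}, where $f_1$ is of order $10$ GHz:
\begin{equation}
g_1=1/20,\qquad h_0^2\,\Omega_1=2.6\,g_1^2\times2.6\times10^{-5}=1.69\times10^{-7}.
\label{fid}
\end{equation}

\subsection{Reduction to a real solution}

Let $\mu=\xi h$ be the solution which tends to $e^{-ik\eta}$ in the far past. For $\eta>\eta_1$ it is a sum of two plane waves, and $|\mu|^2+|\mu'|^2/k^2=4n_k+2$. Therefore
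\begin{equation}
\widehat\Omega\equiv\Om+2\Omega_1x_1^4\;\geq\;\Omega_s|A(k)|^2,
\qquad
A(k)=\sqrt\lambda\,x_1^2\,e^{ik\eta_1}\frac{\mu'(\eta_1^+)}{k}.
\label{A}
\end{equation}
The zero-point term $2\Omega_1x_1^4$ is below $10^{-23}\,\Omega_1$ for $f\leq10$ kHz, and we drop it inside the band.

Consider next the real solution $\bar h$ for which $\xi\bar h=\cos k(\eta-\eta_1)$ in the radiation era. Its Wronskian with the previous solution is conserved. Evaluating it at $\eta_1^+$ and in the far past gives
\begin{equation}
|A|^2=\lambda x_1^4\,{\cal N}(\eta\to-\infty),\qquad {\cal N}=\xi^2(\bar h^2+\bar h'^2/k^2).
\end{equation}
In the stringy phase define $p=x_1\xi^2\bar h_x/\xi_1$ and $M=x_1^3\xi_1\bar h$, where a subscript $x$ denotes a derivative. Then
\begin{equation}
p_x=-\frac{GM}{x^2},\qquad M_x=\frac{x^2p}{G},\qquad p(x_1)=1,\quad M(x_1)=x_1^3 .
\label{sys}
\end{equation}
Notice that increasing $x$ means going backwards in time. The quantity
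\begin{equation}
I(x)=x^2p^2+(p+xp_x)^2
\end{equation}
is conserved whenever $G$ is constant. It obeys $I\leq(1+x^{-1}+x^{-2})\,x^2(p^2+p_x^2)$, and at $x=x_s$ we have $x^2(p^2+p_x^2)=\lambda x_1^4\,{\cal N}$.

It remains to cross the dilaton-driven phase. There $\bar h$ solves Bessel's equation of order zero in $y=k(\vartheta\tau_s+\eta_s-\eta)$, and ${\cal N}\propto y(\bar h^2+\bar h_y^2)$. Every real solution satisfies
\begin{equation}
\left|\frac{\dd\ln{\cal N}}{\dd y}\right|\leq\frac1y,\qquad
\frac{\dd}{\dd y}\left[y(h^2+h_y^2)+hh_y+\frac{h^2}{2y}\right]=-\frac{h^2}{2y^2}.
\end{equation}
Use the first relation for $y<1$ and the second for $y\geq1$. They show that ${\cal N}$ grows at most by a factor $1+2/y_s$ between $y_s=\vartheta x_s$ and infinity. The evolution of $(\sqrt y\,h,\sqrt y\,h_y)$ has unit determinant, so ${\cal N}$ cannot decrease by more than the same factor. We conclude that
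\begin{equation}
\widehat\Omega(f)\geq\Omega_s\,\varphi(f)\,I(x_s),\qquad
\frac1{\varphi(f)}=\left(1+\frac{f_s}{f}+\frac{f_s^2}{f^2}\right)\left(1+\frac{2f_s}{\vartheta f}\right).
\label{red}
\end{equation}
The function $\varphi$ tends to one for $f\gg f_s$ and has the familiar cubic slope for $f\ll f_s$. For the extremal histories given below, Eq.~(\ref{red}) becomes an equality as $x_1\to0$ and $x_s\to\infty$, because the term omitted in Eq.~(\ref{A}) is then of relative order $x_1^2$.

\section{Unknown stringy phases versus interferometer pairs}

\subsection{Monotonic histories}

Our main result is that every monotonic history satisfies
\begin{equation}
\boxed{\;\Om(f)\;\geq\;\frac{3\,\Omega_1}{\lambda(\lambda+2)}\;\varphi(f)\,[1-O(\delta)]\;},
\qquad \delta=\frac{g_1}{g_s}\,\frac{f}{f_1}\ll1 .
\label{floor}
\end{equation}
The constant in the error term does not depend on the history. In our applications $\delta<10^{-4}$, and the error will be omitted.

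By Eq.~(\ref{red}) we must show that $(G+2)I\geq3-O(\delta)$. This product is not monotonic in $x$. We therefore consider the smallest value to which it could be brought by one further jump of $G$:
\begin{equation}
V(x)=\min_{\tilde G\geq G(x)}Y(x,\tilde G),\qquad
Y=(\tilde G+2)\left[x^2p^2+\Big(p-\frac{\tilde GM}{x}\Big)^2\right].
\end{equation}
Since $(G+2)I=Y(x,G)\geq V$, it is enough to prove that $V$ never decreases and that it starts near $3$.

We first need two elementary estimates. Equation (\ref{sys}) gives
\[
-p_x=\frac{G(x)}{x^2}\left[x_1^3+\int_{x_1}^x\frac{x'^2p(x')}{G(x')}\,\dd x'\right].
\]
Until its first zero $p$ decreases from $1$, while $G$ increases from $1$. In that interval we thus have
\begin{equation}
s\equiv-\frac{xp_x}{p}\geq\frac{x^2}{3},\qquad
-p_x\leq\frac G3\,(x+2x_1),\qquad
p\geq1-\frac G6\,(x+2x_1)^2 .
\label{apriori}
\end{equation}

Because $p$ and $M$ never vanish together, the minimum defining $V$ is attained in a locally bounded set, and $V$ is locally Lipschitz. A minimizer $\tilde G$ at $x$ is still admissible at all smaller $x$. Taking left difference quotients, we get $V_x\geq\partial_xY(x,\tilde G)$ almost everywhere. If $\tilde G=G$, Eq.~(\ref{sys}) gives $\partial_xY=0$.

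Suppose then that $\tilde G>G$. The condition $\partial Y/\partial\tilde G=0$ requires $(p-\tilde GM/x)M>0$. Hence $\sigma=M/(xp)$ is positive and, with
\[
s=G\sigma,\qquad \tilde s=\tilde G\sigma,\qquad t=1-\tilde s,
\]
we have $0<s<\tilde s<1$. The same condition reads
\begin{equation}
x^2+t^2=2t(\tilde s+2\sigma)\leq6t\tilde s\leq\tfrac32 .
\label{stat}
\end{equation}
Differentiating $Y$ at fixed $\tilde G$ with the help of Eq.~(\ref{sys}), we find
\begin{align}
\partial_xY&=\frac{2(\tilde G+2)p^2}{x}\left[x^2(1-s)-\frac{x^2t\tilde s}{s}+t(\tilde s-s)\right]\nonumber\\
&=2(\tilde G+2)\,p^2xt\,(\tilde s-s)\left[\frac1{x^2}+\frac1t-\frac1s\right].
\label{dY}
\end{align}

To fix the sign of the last bracket we use the fact that the minimum is global. For a trial value $\zeta/\sigma$ of the second argument, $Y$ is $p^2/\sigma$ times the monic cubic $C(\zeta)=(\zeta+2\sigma)[x^2+(1-\zeta)^2]$. This cubic is stationary at $\tilde s$, and comparison of the coefficients of $\zeta^2$ gives
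\[
C(\zeta)-C(\tilde s)=(\zeta-\tilde s)^2(\zeta+2\sigma-2t).
\]
The left side is non-negative at $\zeta=s$. Consequently
\begin{equation}
t\leq s\,\frac{G+2}{2G}.
\end{equation}
If $G\geq2$, then $t\leq s$ and the bracket in Eq.~(\ref{dY}) is positive. If $G<2$, Eqs.~(\ref{stat}) and (\ref{apriori}) show that $p$ has not yet vanished, so that $s\geq x^2/3$. Since also $t\leq3s/2$,
\[
\frac1s=\frac{1}{3s}+\frac{2}{3s}\leq\frac1{x^2}+\frac1t .
\]
In every case $V_x\geq0$.

We finally evaluate $V$ at $x_2=x_1/\sqrt\delta$, where $\lambda x_2^2=\delta$. Up to that point Eq.~(\ref{apriori}) gives $p=1-O(\delta)$ and $I\geq1-O(\delta)$, which settles the case $x_s\leq x_2$. Moreover $M\leq(x^3+2x_1^3)/3$, so that $x_2^2\geq3\sigma[1-O(\delta)]$ and
\[
Y(x_2,\tilde G)\geq[1-O(\delta)]\,(\tilde G+2)\left[1+(3-2\tilde G)\sigma+\tilde G^2\sigma^2\right].
\]
For $1\leq\tilde G\leq3/2$ the last bracket is at least $1$. For $\tilde G>3/2$ its minimum over $\sigma$ is $3(4\tilde G-3)/(4\tilde G^2)$, which exceeds $3/(\tilde G+2)$. Thus $V(x_2)\geq3-O(\delta)$, and Eq.~(\ref{floor}) is proved.

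There is little room for improvement. Take $x_1\to0$ and let $G$ jump from $1$ to $\lambda$ at the point $x_0\leq\pi/2$ where $\lambda(1-x_0\cot x_0)=1$. By Eq.~(\ref{sys}), such a jump is a limit of smooth histories. For $x<x_0$ we have $p=\sin x/x$, and the jump makes $p+xp_x$ vanish. Hence $I=\sin^2x_0$ for $x>x_0$. The inequalities $1-x\cot x\geq x^2/3$ and $\sin^{-2}x\geq x^{-2}+1/3$ then give $I\leq3/(\lambda+1)$. For $f_s\ll f\ll f_1$ we have therefore shown that
\begin{equation}
\frac{3}{\lambda+2}\;\leq\;\inf_{\rm monotonic}\frac{\Om(f)}{\Omega_s}\;\leq\;\frac{3}{\lambda+1}.
\label{sharp}
\end{equation}
Freezing the modes at horizon exit would give $\Om\gtrsim\Omega_s$. At a given frequency that estimate can thus be too large by an arbitrary factor. The behavior $1/\lambda$ corresponds to the scaling of the dips found in Ref.~\cite{dip}.

Let us now insert Eq.~(\ref{floor}) in Eq.~(\ref{snr}) with the flat template $\Theta=1$. Every monotonic history is visible provided
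\begin{equation}
\left(\frac{g_1}{g_s}\right)^2\leq\sqrt{1+3\,\bar\varphi\,\R_1}-1,
\qquad
\R_1=\Omega_1\Big(\int w\,\dd f\Big)^{1/2},\qquad
\bar\varphi=\frac{\int w\varphi\,\dd f}{\int w\,\dd f}.
\label{vis}
\end{equation}
This holds for any noises, separation and orientation. The duration $z_s$ enters only through $\bar\varphi$.

Conversely, take $f_s\ll f_{\rm m}$ and let the coupling stay at $g_s$ until just before $\eta_1$. The spectrum in the band is then $\Omega_s$, and no template gives more than $\R_1/\lambda$. The guaranteed region therefore cannot extend beyond
\begin{equation}
(g_1/g_s)^2=\R_1 .
\label{outer}
\end{equation}

\subsection{Histories with a limited growth rate}

The deep minima of Eq.~(\ref{sharp}) require a fast growth of the coupling. If $0\leq\beta(\tau)\leq b<3/2$, then for every $\lambda$, and up to relative corrections $O(f/f_1)$,
\begin{equation}
\Om(f)\geq e^{-0.026\,b}\,c(b)\,\Omega_s\,\varphi(f).
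\label{rate}
\end{equation}
Here $c(b)=[x_b\,p_b(x_b)]^2$, where
\[
p_b(x)=\Gamma(\tfrac32-b)\,(2/x)^{1/2-b}J_{1/2-b}(x)
\]
and $x_b$ is the position of the first maximum of $xp_b(x)$. For $b=0,\frac12,1$ the function $p_b$ is $\sin x/x$, $J_0(x)$, $\cos x$, and $c(b)\simeq1,\ 0.652,\ 0.315$.

The history with $\beta=b$ for $x<x_b$ and $\beta=0$ for $x>x_b$ has $I=c(b)$ in the limit $x_1\to0$. Equation (\ref{rate}) is thus optimal to within four per cent for all $b$.

To derive it, continue the history beyond $x_s$ with $\beta=0$ and put $v=xp$, so that $I=v^2+v_x^2$ and $v_x=p(1-s)$. From Eq.~(\ref{sys}),
\begin{equation}
v_{xx}+v=2\beta p_x,\quad
xs_x=x^2+s^2+(2\beta-1)s,\quad
(\ln I)_x=-\frac{4\beta}{x}\,\frac{s(1-s)}{x^2+(1-s)^2}.
\label{ric}
\end{equation}
The values $s=0$ and $s=1$ are crossed only upwards, and $I$ can decrease only on the stretches where $0<s<1$. On each of these $|v|$ increases, and at its end $I=v^2$.

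On the first stretch, comparison of the Riccati equations for $\beta$ and for $b$ gives $-p_x/p\leq-p_{b,x}/p_b$, and hence $p\geq p_b$.\footnote{The function $q=-p_x/p$ obeys $q_x=1+q^2-2(1-\beta)q/x$ with $q(x_1)=x_1$, whereas $q_b=-p_{b,x}/p_b\geq x/(3-2b)$. For $b\geq1$ the initial values are correctly ordered. For $b<1$ one compares $q$ with the supersolution $q_b(x+2x_1)$. This is the origin of the $O(x_1)$ correction.} The stretch therefore lasts at least until $x_b$. Its final, and smallest, value of $I$ is at least $v^2(x_b)\geq c(b)$.

Now let $x_*$ be the end of any stretch, with $v(x_*)>0$ for definiteness. Let $\bar x$ be the next zero of $p_x$, where the following stretch begins. Put $\Delta=\bar x-x_*$ and $\alpha=\arctan\bar x$. Between the two points $v_{xx}+v\leq0$. If $\Delta\leq2\alpha$, multiply this inequality by $\sin(x-x_*)$ and integrate. Since $v_x(x_*)=0$ and $v_x(\bar x)=v(\bar x)/\bar x$, we obtain
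\[
v(\bar x)\,\frac{\sin(\Delta-\alpha)}{\sin\alpha}\leq-v(x_*).
\]
It follows that $|v(\bar x)|\geq v(x_*)$, so $I$ remains above $I(x_*)$ throughout the following stretch.

A net loss is therefore possible only if $\Delta>2\arctan\bar x$. This requires $\bar x>\Delta>2.33$, so the $j$-th such stretch begins at $\bar x_j>2.33\,j$. On it $xs_x\geq x^2-1/4$. Integrating the last of Eqs.~(\ref{ric}) with respect to $s$, the total loss in $\ln I$ is at most
\[
\sum_j\frac{4b\int_0^1s(1-s)\,\dd s}{\bar x_j^2(\bar x_j^2-1/4)}
\leq\frac{2b}{3}\,\frac{\pi^4/90}{2.33^2\,(2.33^2-1/4)}<0.026\,b .
\]
This proves Eq.~(\ref{rate}).

\subsection{Non-monotonic histories}

We now drop every restriction on the sign and size of $\beta$. The spectrum may have deep minima, but they cannot lower its logarithmic average. Choose a frequency $F\leq f_1$, with comoving wavenumber $\kappa$, and let $\langle\cdot\rangle$ denote the average over $0<f<\infty$ with the weight
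\[
\PP(f)=\frac{2F}{\pi(f^2+F^2)} .
\]
We will show that every history satisfies
\begin{equation}
\exp\langle\ln\widehat\Omega\rangle\;\geq\;\Omega_F\equiv
\frac{\Omega_1\,(g_F/g_1)^2}{(1+f_s/F)^2\,[1+f_s/(4\vartheta F)]},
\label{geo}
\end{equation}
where
\begin{equation}
\ln g_F=\int_0^\infty W(x)\ln g(x/\kappa)\,\dd x,\qquad
W(x)=\frac{1-e^{-2x}(1+2x+2x^2)}{x^2}.
\end{equation}
In this formula $g$ is continued as a constant on either side of $[\tau_1,\tau_s]$.

The window $W$ is positive and has unit integral, so $g_F$ is the coupling averaged around horizon crossing. For monotonic histories $g_F\geq g_s$. For a long phase at constant coupling and $F\ll f_1$, Eq.~(\ref{geo}) becomes an equality. Windows of this kind are familiar from the first order of the general slow-roll expansion \cite{ste}, but here nothing is expanded. Equation (\ref{geo}) is a precise form of the expectation of Ref.~\cite{bgv}.

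For the proof we continue $A(k)$ to ${\rm Im}\,k>0$. The pair $e^{ik\eta}(\xi h,\xi h'/k)$ is given by Hankel functions for $\eta\leq\eta_s$. In the stringy phase it obeys a Volterra equation whose kernel is bounded by $|\xi'/\xi|$, uniformly in the upper half-plane. Thus $A$ is analytic there, vanishes at $k=0$, and is $O(k^2)$ at infinity.

The logarithm of the modulus of a bounded analytic function does not exceed the Poisson integral of its boundary values \cite{gar}. Apply this to $A/(k+i\kappa)^2$. Since $|A(-k)|=|A(k)|$ for real $k$ and $\langle\ln|k+i\kappa|\rangle=\ln2\kappa$, we get
\begin{equation}
\langle\ln|A|\rangle\geq\ln|A(i\kappa)| .
\label{pois}
\end{equation}

At $k=i\kappa$ we define $x$ and $y$ with $\kappa$ in place of $k$. For $\eta\leq\eta_s$ the solution is $\mu=e^{\kappa\eta}m(y)$, with
\[
m(y)=\sqrt{\frac{2y}{\pi}}\,e^yK_0(y)
=\int_0^\infty\frac{e^{-t}\,\dd t}{\sqrt{\pi t\,(1+t/2y)}}\geq\Big(1+\frac1{4y}\Big)^{-1/2}
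\]
by Jensen's inequality. Both $h$ and $h'$ remain positive. Their ratio $r=h'/(\kappa h)$ obeys
\[
r_x=r^2-1+2(1-\beta)\,r/x ,
\]
which for $\beta=0$ has the solution $r_0=x/(1+x)$. From the definition of $A$,
\begin{equation}
|A(i\kappa)|=m(y_s)\,\frac{x_s(1+x_1)}{1+x_s}\,[1+x_1r(x_1)]\,\exp\int_{x_1}^{x_s}(r-r_0)\,\dd x .
\label{Aik}
\end{equation}

Introduce $\chi=\ln(r/r_0)$ and $N=e^{-x}(x\cosh x-\sinh x)/x$. One checks that
\[
N_x=\tfrac12W=(1-N)r_0-N/r_0,\qquad 0\leq N\leq\min(\tfrac12,\tfrac13x^2).
\]
The equations for $r$ and $r_0$ then give the identity
\begin{equation}
r-r_0-\frac{2N\beta}{x}-(N\chi)_x
=(1-N)\,r_0\,(e^{\chi}-1-\chi)+\frac N{r_0}\,(e^{-\chi}-1+\chi),
\label{ident}
\end{equation}
whose right side is non-negative. We integrate it from $x_1$ to $x_s$. An integration by parts shows that $\int2N\beta\,\dd x/x=\ln(g_F/g_s)$.

The boundary term at $x_s$ is positive, because there $r=K_1/K_0>1$. The one at $x_1$ is compensated by the square bracket of Eq.~(\ref{Aik}), since $\ln(1+x_1r)\geq N\chi$ at that point. This is obvious if $\chi\leq0$. If $\chi>0$, convexity gives $\ln(1+x_1r_0e^\chi)\geq\chi x_1^2/(1+x_1+x_1^2)\geq\chi x_1^2/3$. Equations (\ref{A}), (\ref{pois}) and (\ref{Aik}) now yield Eq.~(\ref{geo}).

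To obtain an SNR we take $F$ inside the band. Let $\epsilon$ be the weight of $\PP$ outside the band, and let $\PP_{\rm b}=\PP/(1-\epsilon)$. Choose the template $\Theta=(\PP_{\rm b}/w)^{1/2}$, that is, the filter
\begin{equation}
Q(f)\propto\frac{{\rm sgn}\,\gamma(f)}{\sqrt{S_1(f)S_2(f)\,(f^2+F^2)}} .
\label{filter}
\end{equation}
It contains no information on the history. Matching a filter to a least favorable signal is a standard idea of robust detection \cite{kp}. Equation (\ref{snr}) and Jensen's inequality give
\[
\R\geq D\exp\int_{f_{\rm m}}^{f_{\rm M}}\PP_{\rm b}\ln\Om\,\dd f,\qquad
\ln D=\frac12\int_{f_{\rm m}}^{f_{\rm M}}\PP_{\rm b}\ln\frac{w}{\PP_{\rm b}}\,\dd f .
\]

The frequencies outside the band are controlled by a bound $B$ on the integral of the spectrum over $\ln f$, such as the nucleosynthesis bound.\footnote{Precisely, we assume $\int_0^\infty\widehat\Omega\,\min(1,x_1^{-8})\,\dd\ln f\leq B$. The zero-point term contributes $\Omega_1$ to this integral. The cut-off factor lowers $\langle\ln\widehat\Omega\rangle$ by at most $16F/(\pi f_1)$, which we neglect.} There $f\PP(f)\leq\epsilon$. By Jensen's inequality, their contribution to $\langle\ln\widehat\Omega\rangle$ is then at most $\epsilon\ln B$. We arrive at
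\begin{equation}
\R\;\geq\;D\,\Omega_F\left(\frac{\Omega_F}{B}\right)^{\epsilon/(1-\epsilon)} .
\label{univ}
\end{equation}

\subsection{Limits from the fourth observing run}

The estimator used to search for a flat spectrum has mean $\int w\,\Om\,\dd f/\int w\,\dd f$, whatever the true spectrum is. Its variance is fixed by the noise. An upper limit $\Omega_{\rm lim}$ on flat spectra is therefore a limit on this average, and astrophysical backgrounds can only add to it.

From Eqs.~(\ref{floor}) and (\ref{rate}) we obtain
\begin{align}
(g_1/g_s)^2&\geq\sqrt{1+3\bar\varphi\,\Omega_1/\Omega_{\rm lim}}-1 &&(\beta\geq0),\label{lim1}\\
(g_1/g_s)^2&\geq e^{-0.026\,b}\,c(b)\,\bar\varphi\,\Omega_1/\Omega_{\rm lim} &&(0\leq\beta\leq b).\label{lim2}
\end{align}
The LIGO--Virgo--KAGRA data through the first part of the fourth run give $\Omega_{\rm lim}=2.8\times10^{-9}$ at $95\%$ credibility \cite{o4a}. Our numbers inherit the amplitude prior of that analysis. The more recent limit of Ref.~\cite{o4b} can be inserted in the same formulae.

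Take Eq.~(\ref{fid}), $h_0=0.68$, and a stringy phase long enough that $\bar\varphi\geq0.99$. Then
\begin{equation}
\frac{g_1}{g_s}>4.3\ \ (\beta\geq0),\qquad
\frac{g_1}{g_s}>6.2\ \ (0\leq\beta\leq1),\qquad
\frac{g_1}{g_s}>9.1\ \ (0\leq\beta\leq\tfrac12).
\end{equation}
By the example leading to Eq.~(\ref{outer}), no argument valid for all monotonic histories could give more than $11.5$ from this limit. The visibility region found in Ref.~\cite{bg} with the same normalization has $g_1/g_s\lesssim3$. For long stringy phases these parameters are thus excluded, and no monotonic deformation of the history can rescue them.

\section{Noise reduction and the guaranteed visibility region}

We now return to the pair of Ref.~\cite{bg}. It consists of two identical detectors at a distance $d=58$ km, which we take to have parallel arms, observing for one year between $2$ Hz and $10$ kHz. The noise model of that paper is
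\begin{equation}
\frac{S(f)}{10^{-44}\,{\rm s}}=\rho_1\Sigma_1\Big(\frac{f_a}f\Big)^5+\rho_2\Sigma_2\,\frac{f_a}f+\rho_3\Sigma_3\Big(1+\frac{f^2}{f_a^2}\Big),
\end{equation}
with $f_a=500$ Hz and $\Sigma_{1,2,3}=3.46\times10^{-6},\ 6.60\times10^{-2},\ 3.24\times10^{-2}$. The factors $\rho_1$, $\rho_2$ and $\rho_3$ reduce the pendulum, internal-mode and shot noises.

The two unreduced thermal terms are equal at $f_c=42.5$ Hz. In terms of $u=f/f_c$ we have $\R_1=J\,h_0^2\Omega_1/(4.0\times10^{-7})$, where
\begin{equation}
J^2=K^2\int_{\rm band}\frac{\gamma^2\,u^4\,\dd u}{[\rho_1+\rho_2u^4+\rho_3a_1u^5(1+a_2^2u^2)]^2},
\end{equation}
and $K=10.92$, $a_1=0.0418$, $a_2=0.0851$.

This integral can be bracketed in closed form. Setting $\gamma=1$, $\rho_3=0$ and integrating over all $u$ gives the upper bound
\begin{equation}
J\leq J_{\rm th}=K\Big(\frac{\pi\sqrt2}{16}\Big)^{1/2}\rho_1^{-3/8}\rho_2^{-5/8}=5.754\,\rho_1^{-3/8}\rho_2^{-5/8}.
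\end{equation}

For a lower bound put $\ell=(\rho_1/\rho_2)^{1/4}$ and $u=\ell t$, and regard $t^4/(1+t^4)^2$, suitably normalized, as a probability density. Let $\Gamma$ and $E$ be the means of $\gamma^2$ and of the ratio of shot to thermal noise, both set to zero outside the band. Jensen's inequality gives
\begin{equation}
J\geq J_{\rm th}\,\frac{\Gamma^{3/2}}{\Gamma+E}.
\end{equation}
For parallel arms $\gamma$ is an average of $\cos(2\pi f\,{\bf n}\cdot{\bf d})$ with a positive weight, so that $\gamma^2\geq1-(2\pi fd)^2$. The means of $t^2$ and of $t^5/(1+t^4)$ are $3$ and $3/(2\sqrt2)$. The remaining term of $E$ is bounded using $t^{11}/(1+t^4)^3\leq t^3/(1+t^4)$. For the values of $\ell$ needed here,
\begin{equation}
\Gamma\geq1-0.0081\,\ell^2,\qquad
E\leq\frac{\rho_3}{\rho_2}\left[0.0444\,\ell+0.0011\,\ell^3\ln\frac{236}{\ell}\right].
\end{equation}
Inserting these estimates in Eqs.~(\ref{vis}) and (\ref{outer}) gives Table~\ref{tab}.

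\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
$(\rho_1,\rho_2,\rho_3)$ & range of $J$ & all histories visible & some history invisible\\
\hline
$(1,1,1)$ & $5.45$--$5.76$ & $g_1/g_s\leq1.34$ & $g_1/g_s>1.56$\\
$(1,1,0)$ & $5.73$--$5.76$ & $g_1/g_s\leq1.36$ & $g_1/g_s>1.56$\\
$(0.1,1,1)$ & $13.2$--$13.7$ & $g_1/g_s\leq1.79$ & $g_1/g_s>2.41$\\
$(1,0.1,1)$ & $11.2$--$24.3$ & $g_1/g_s\leq1.70$ & $g_1/g_s>3.21$\\
$(0.1,0.1,1)$ & $37.9$--$57.6$ & $g_1/g_s\leq2.44$ & $g_1/g_s>4.94$\\
\hline
\end{tabular}
\caption{Inner and outer borders of the guaranteed visibility region for monotonic histories, with the normalization (\ref{fid}) and $f_s\ll f_{\rm m}$. No nucleosynthesis cut is applied.}
\label{tab}
\end{table}

Even with no shot noise at all, the guaranteed region ends before $g_1/g_s=1.56$. A tenfold reduction of either thermal component carries it at least to $1.70$, and a reduction of both carries it to $2.44$. The preference for thermal noise reduction found in Ref.~\cite{bg} is thereby established without assuming a spectral shape.

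Let us also evaluate the price of the filter (\ref{filter}), for unreduced noises and $F=\hat uf_c$ with $\hat u=1.2$. In this case $\epsilon<0.0282$. The bracket in the denominator of $J^2$ is at most $(1+u^4)(1+a_1u)(1+a_2^2u^2)$. The averages of the logarithms of the even polynomials follow from Poisson's formula. With $\omega=a_1\hat u$, the remaining one is
\[
L=\langle\ln(1+a_1u)\rangle=\int_0^\omega\frac{t-(2/\pi)\ln t}{1+t^2}\,\dd t
\leq\frac{\omega^2}2+\frac{2\omega}\pi(1-\ln\omega)<0.129 .
\]
The function $\gamma(f)e^{2\pi ifd}$ is bounded and analytic in the upper half-plane, and $\gamma(iF)\geq1$. Hence $\langle\ln|\gamma|\rangle\geq-2\pi Fd$. Outside the band $w/\PP$ lies below the resulting bound on its geometric mean, so that bound survives the restriction to the band. Altogether
\begin{equation}
\frac{4.0\times10^{-7}}{h_0^2}\,D\geq
\frac{K\sqrt{2\pi\hat u^5(1-\epsilon)}\;e^{-L-2\pi Fd}}{(1+\sqrt2\,\hat u+\hat u^2)^2\,(1+a_2\hat u)^2}\simeq1.69 .
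\end{equation}

Take $h_0^2B=6\times10^{-6}$, which covers the nucleosynthesis bound used in Ref.~\cite{bg}. Equation (\ref{univ}) then shows that any history with $h_0^2\Omega_F\geq2.6\times10^{-7}$ is visible. A spectrum known in advance to be flat requires about $7\times10^{-8}$. Complete ignorance of the stringy phase thus costs less than a factor of two in the coupling.

This threshold lies above the plateau (\ref{fid}), so for the unreduced noises Eq.~(\ref{vis}) is the more useful result. The order is reversed for better instruments. If all three noises are reduced a hundredfold, Eq.~(\ref{univ}) guarantees the visibility of long monotonic histories obeying the energy bound up to $g_1/g_s=7.5$, against $5.0$ from Eq.~(\ref{vis}).

\section{Discussion and summary}

We have replaced the power-law stringy phase by an arbitrary function and bounded the response of an interferometer pair from below. For monotonic histories the lowest possible spectrum is enclosed by Eq.~(\ref{sharp}). When the growth rate is limited it is given, to four per cent, by Eq.~(\ref{rate}). For unrestricted histories Eq.~(\ref{geo}) takes the place of a pointwise bound, and the filter (\ref{filter}) turns it into an SNR. The visibility region (\ref{vis}), the limits (\ref{lim1}) and (\ref{lim2}), and the ranking of the noises in Table~\ref{tab} each hold for a whole class of histories.

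Some hypotheses remain. We assumed an initial vacuum and the mode equation (\ref{mode}). Higher-curvature terms are covered insofar as they change the pump field, but not if they change the dispersion relation. We also assumed that radiation follows the stringy phase directly. An intermediate epoch dominated by the dilaton or by an axion, as in the non-minimal models of Ref.~\cite{bg} and in Refs.~\cite{gas,con}, requires its own transfer function, which we have not treated. Finally, Eq.~(\ref{snr}) neglects correlated noise, and a visible signal would still have to be separated from the astrophysical background. Within these hypotheses, the end points of a monotonic stringy phase are enough to guarantee a signal or to exclude the model.

\end{document}
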